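# Chiral Poincaré duality over an arbitrary base ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malikov and Schechtman proved Poincaré duality for the cohomology of the chiral de Rham complex of a smooth complete complex variety. We prove it for every smooth proper scheme over every commutative ring, as a perfect pairing in the derived category. The statement is false for the naive integral form of the chiral de Rham complex. We construct a family of divided-power forms and give a sharp criterion for duality in each conformal weight. One of the self-dual forms also satisfies a chiral Cartier isomorphism.

## 1. Introduction

### Previous results

Let $\Omega^{ch}_X$ be the chiral de Rham complex [MSV] of a smooth complete complex variety of dimension $n$. Malikov and Schechtman [MS, Theorem 1.1] proved that $H^*(X,\Omega_X^{ch})$ carries a nondegenerate symmetric invariant form. It extends the Poincaré pairing and identifies
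$$H^q(X,\Omega^{ch,r}_i)^*=H^{n-q}(X,\Omega^{ch,n-r}_i),$$
where $r$ is the fermion number and $i$ the conformal weight. They also proved a version with coefficients. To my knowledge these are still the strongest duality theorems for this sheaf, and none is known in positive or mixed characteristic.

There are related results over other bases. Gorbounov, Malikov and Schechtman [GMS] construct a chiral de Rham complex over rings containing $1/2$. Free fields and chiral differential operators in characteristic $p$ are studied in [AW, DL], where they have large centres. Self-dual integral forms are known for lattice vertex algebras of unimodular lattices [DG] and for the moonshine module [Ca].

### New results

Let $\mathcal P$ be the set of prime powers greater than $1$. For $\Sigma\subset\mathcal P$ put
$$k!_\Sigma=\prod_{p^e\in\Sigma}p^{\lfloor k/p^e\rfloor}.$$
Fix a partition $\mathcal P=\Sigma\sqcup\Pi\sqcup\Delta$, whose parts may be empty. Legendre's formula gives $k!=k!_\Sigma\,k!_\Pi\,k!_\Delta$.

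Locally, $\Omega^{ch}$ is built from differential forms, even variables $a_{-m},b_{-m}$, and odd variables $\phi_{-m},\psi_{-m}$, with $m\ge1$. We adjoin the divided powers $a_{-m}^k/k!_\Sigma$ and $b_{-m}^k/k!_\Pi$.

**Theorem A.** For every commutative ring $R$ and every smooth $R$-scheme $X$, this defines a canonical sheaf of vertex superalgebras over $R$,
$$\mathcal V_X=\mathcal V_X^{\Sigma,\Pi}=\bigoplus_{r\in\mathbb Z,\ i\ge0}\mathcal V^r_i .$$
It has a differential $d$ and operators $L^{(k)}$ that play the role of $L_1^k/k!$. It commutes with base change and étale maps. Its weight-zero part is $\Omega^\bullet_{X/R}$, and for $R=\mathbb C$ it is $\Omega^{ch}_X$.

The case $\Sigma=\Pi=\emptyset$ is the *naive form*. We call the case $\Sigma=\mathcal P$ the *Grothendieck form*, since its zero modes include all of Grothendieck's differential operators. The choice $\Sigma=\{p,\dots,p^m\}$ corresponds in the same way to Berthelot's operators of level $m$ [Be].

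Write $L_0$ for the weight grading, and put
$$E(t)=\sum_k t^kL^{(k)},\qquad S(z)=E(z)(-z^{-2})^{L_0},\qquad Y^\dagger(u,z)=Y(S(z)u,z^{-1}).$$
A bilinear form is *invariant* if different weights are orthogonal and
$$\langle Y(c,z)u,v\rangle=(-1)^{|c||u|}\langle u,Y^\dagger(c,z)v\rangle .$$

**Theorem B.** Let $X$ be smooth and proper of relative dimension $n\geq 1$ over any commutative ring $R$. Consider the vertex superalgebra $H=\bigoplus H^q(X,\mathcal V_i^r)$, with parity $q+r$.

1. There is a unique invariant form on $H$ extending the Poincaré pairing on Hodge cohomology. It is supersymmetric. It is induced by canonical pairings of perfect complexes
$$R\Gamma(X,\mathcal V^r_i)\otimes^L_R R\Gamma(X,\mathcal V_i^{n-r})\longrightarrow R[-n],\tag{1.1}$$
which commute with arbitrary base change.
2. If $i!_\Delta$ is invertible in $R$, then (1.1) is perfect, and $R\Gamma(X,(\mathcal V_i^\bullet,d))$ has a canonical perfect pairing with itself into $R[-2n]$. **In particular, if $\Delta=\emptyset$, duality holds in every weight over every ring.**
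3. The condition in (2) is sharp. If $R$ is a field in which $i!_\Delta=0$, and $X$ has a nonzero global $1$-form, then every invariant form on $H$ is degenerate in weight $i$.

For $R=\mathbb C$ this recovers [MS, Theorem 1.1]. For the naive form in characteristic $p$, duality holds in weights $<p$ and fails in every weight $\ge p$, already for elliptic curves. The theorem also gives new information about the original complex pairing.

**Corollary.** Let $R\subset\mathbb C$ be a Dedekind domain, let $X/R$ be smooth and proper, and take $\Delta=\emptyset$. Then $H/H_{\rm tors}$ is a vertex $R$-subalgebra and a lattice in $H^*(X_{\mathbb C},\Omega^{ch})$. The Malikov–Schechtman form is unimodular on it in every weight. The torsion submodules of $H^q(X,\mathcal V^r_i)$ and $H^{n+1-q}(X,\mathcal V_i^{n-r})$ are dual.

This follows from Theorem B by the universal coefficient sequence.

Over $\mathbb C$, the differential $d$ is acyclic in positive weights [MSV, Theorems 2.4 and 4.4]. In characteristic $p$ it is not, so the de Rham duality in B(2) has new content.

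**Theorem C.** Let $X$ be smooth over an $\mathbb F_p$-algebra, let $X'$ be its Frobenius twist, and let $\mathcal V$ be the Grothendieck form. Then $\mathcal H^r(\mathcal V^\bullet_{X,i},d)=0$ for $p\nmid i$. The inverse Cartier operator extends to canonical isomorphisms
$$C^{-1}:\mathcal V^r_{X',i}\xrightarrow{\ \sim\ }\mathcal H^r(\mathcal V^\bullet_{X,pi},d)$$
satisfying
$$Y(C^{-1}u,z)\,C^{-1}v=C^{-1}\big(Y(u,z^p)v\big).$$

For example, $\mathcal V_1^{-1}$ is the tangent sheaf and $\mathcal V_1^r=0$ for $r<-1$. Hence $\mathbb H^{-1}(X,\mathcal V_p^\bullet)$ is the space of global vector fields on $X'$. For $X$ proper over a field, it is dual to $\mathbb H^{2n+1}(X,\mathcal V^\bullet_p)$.

The proof in [MS] uses that positive weights are invertible, so a different argument is needed. The key step is Proposition 3.1: coordinate changes preserve the divided powers, because the only possible obstruction is a $d$-boundary of a form of degree $-1$. The Grothendieck form is suggested by the description of $\Omega^{ch}$ through delta functions on the formal loop space [MSV, KV].

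## 2. The local construction

### Divided powers

The numbers $\binom kj_\Sigma=k!_\Sigma/(j!_\Sigma(k-j)!_\Sigma)$ are integers, since $\lfloor u+v\rfloor\ge\lfloor u\rfloor+\lfloor v\rfloor$. Write $\Sigma^c=\mathcal P\setminus\Sigma$. For $0\le j\le k$ we have
$$\frac{t^j}{j!_\Sigma}\frac{t^{k-j}}{(k-j)!_\Sigma}=\binom kj_\Sigma\frac{t^k}{k!_\Sigma},\qquad
\frac{(s+t)^k}{k!_\Sigma}=\sum_j\binom kj_{\Sigma^c}\frac{s^j}{j!_\Sigma}\frac{t^{k-j}}{(k-j)!_\Sigma},\tag{2.1}$$
$$\frac{\partial_t^j}{j!_\Sigma}\Big(\frac{t^k}{k!_\Pi}\Big)=j!_\Delta\binom kj_{\Pi^c}\frac{t^{k-j}}{(k-j)!_\Pi}.\tag{2.2}$$
The same identities hold with $\Sigma$ and $\Pi$ exchanged. We write $a^{[k]}=a^k/k!_\Sigma$ and $b^{[k]}=b^k/k!_\Pi$, and use multi-index notation.

### The complex case

A *chart* over $R$ is an étale algebra $A$ over $R[x^1,\dots,x^n]$. Let $\partial^{(\alpha)}$ be its Hasse derivatives and $\Omega_A$ its de Rham algebra over $R$.

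We recall the construction for $R=\mathbb C$ from [MSV, §§1–4]. One has
$$\Omega^{ch}(A)=\mathbb C[a^j_{-m},b^j_{-m}]_{m\ge1}\otimes\Lambda[\phi^j_{-m},\psi^j_{-m}]_{m\ge1}\otimes\Omega_A .$$
A variable with index $-m$ has weight $m$. Fermion number is the form degree, plus the number of $\phi$'s, minus the number of $\psi$'s.

For $m>0$, the operators $a_m,b_m,\psi_m,\phi_m$ act as $\partial/\partial b_{-m}$, $-\partial/\partial a_{-m}$, $\partial/\partial\phi_{-m}$, $\partial/\partial\psi_{-m}$, respectively. The operators $b_0^j,a_0^j,\phi_0^j,\psi_0^j$ act on $\Omega_A$ as $x^j$, $\partial_j$, $dx^j\wedge$, and contraction with $\partial_j$. We omit the index $j$ when convenient. Put
$$a(z)=\sum a_mz^{-m-1},\quad \psi(z)=\sum\psi_mz^{-m-1},\quad b(z)=\sum b_mz^{-m},\quad \phi(z)=\sum\phi_mz^{-m}.$$
The field of a monomial times a form is the normally ordered product obtained by substituting
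$$\begin{gathered}
a_{-m}\mapsto\partial_z^{(m-1)}a(z),\qquad\psi_{-m}\mapsto\partial_z^{(m-1)}\psi(z),\\
b_{-m}\mapsto\partial_z^{(m)}b(z),\qquad\phi_{-m}\mapsto\partial_z^{(m)}\phi(z),\\
dx\mapsto\phi(z),\qquad f\mapsto\sum_\alpha\partial^{(\alpha)}f\cdot(b(z)-b_0)^\alpha .
\end{gathered}\tag{2.3}$$
Here $a_m,\psi_m$ are placed on the left if $m<0$ and on the right if $m\ge0$.

The odd derivation $d=\sum a^j_m\phi^j_{-m}$ satisfies $[d,\psi_m]=a_m$ and $[d,a_m]=0$. It commutes with the Virasoro mode $L_1$.

We have $[L_1,a_m]=-ma_{m+1}$ and $[L_1,b_m]=-(m+1)b_{m+1}$, and likewise for $\psi$ and $\phi$. Thus $E(t)=e^{tL_1}$ fixes forms and acts on monomials by
$$a_{-m}\mapsto\sum_{k=0}^m\binom mk t^ka_{k-m},\qquad b_{-m}\mapsto\sum_{k=0}^{m-1}\binom{m-1}k t^kb_{k-m},\tag{2.4}$$
with the same formulas for $\psi$ and $\phi$, respectively. It satisfies $E(s)E(t)=E(s+t)$, $E(t)\mathbf 1=\mathbf 1$, and the standard conjugation formula [FHL, §5.2]
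$$E(t)Y(u,z)E(-t)=Y\Big(E(t(1-tz))(1-tz)^{-2L_0}u,\ \frac z{1-tz}\Big).\tag{2.5}$$

Let $y$ be a second coordinate system on $A$, and mark its modes with tildes. The two descriptions of $\Omega^{ch}(A)$ are identified by the identity on $\Omega_A$ and by
$$\tilde\psi^j_{-1}\mathbf 1=\sum_l\psi^l_{-1}\otimes\frac{\partial x^l}{\partial y^j},\qquad \tilde a^j_{-1}\mathbf 1=d(\tilde\psi^j_{-1}\mathbf 1).\tag{2.6}$$
The two gradings, $d$ and $L_1$ do not depend on the coordinates [MSV, (3.17) and Theorem 4.2].

### Arbitrary rings

Let $\Phi$ be the free abelian group on the monomials
$$M=\prod (a^j_{-m})^{[k_{jm}]}\prod(b^j_{-m})^{[l_{jm}]}\prod\phi^j_{-m}\prod\psi^j_{-m}\qquad(m\ge1),$$
where the last two products run over arbitrary finite sets of variables. For a chart over any ring, put
$$V(A,x)=\Phi\otimes_{\mathbb Z}\Omega_A .$$

By (2.1) and (2.2), the operators $a_m^{[k]}$ and $b_m^{[k]}$ with $m\neq0$ preserve $\Phi$. Set $a_0^{[k]}=k!_{\Sigma^c}\,\partial^{(k)}$. Expanding (2.3) and (2.4) by (2.1) gives integral combinations of products of these operators, of $\phi_m,\psi_m$, and of multiplications by elements of $A$. So $Y$, $d$ and $E(t)$ are defined on $V(A,x)$, compatibly with base change and étale maps.

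If $R\subset\mathbb C$, flatness gives an embedding $V(A,x)\subset\Omega^{ch}(A\otimes_R\mathbb C)$ that respects these operations.

**Lemma 2.1 (specialization).** A chart, together with finitely many elements and finitely many further coordinate systems, arises by base change from such data over a subring of $\mathbb C$.

*Proof.* Write $A=R[x][t_1,\dots,t_N]/(g_1,\dots,g_N)$ with $\det(\partial g/\partial t)$ invertible [St, Tag 00U9]. Represent the given elements and coordinates by polynomials. Replace all coefficients by independent variables over $\mathbb Z$. Invert $\det(\partial g/\partial t)$ and the Jacobians of the further coordinate systems. The new base is a finitely generated polynomial ring over $\mathbb Z$, and so embeds in $\mathbb C$. ∎

Consequently $V(A,x)$ is a vertex superalgebra over $R$, and the identities above for $d$ and $E(t)$ hold in it.

**Lemma 2.2.** Every element of $V(A,x)$ of weight $\le i$ lies in the vertex subalgebra generated by
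$$\Omega_A,\qquad \psi^j_{-1}\mathbf 1,\qquad (b^j_{-m})^{[k]}\mathbf 1,\qquad (a^j_{-m})^{[k]}\mathbf 1\ \text{ with } mk\le i .$$

*Proof.* On elements free of $a$, the $(-1)$-mode of $b_{-m}^{[k]}\mathbf 1$ is multiplication by $b_{-m}^{[k]}$. The operators $\phi_{-m},\psi_{-m}$ are modes of the listed generators. This gives all elements free of $a$. By (2.3), the $(-1)$-mode of $a_{-m}^{[k]}\mathbf 1$ is multiplication by $a_{-m}^{[k]}$, up to terms of smaller degree in the $a$'s. Induct on that degree. ∎

## 3. Independence of coordinates

**Proposition 3.1.** Let $R\subset\mathbb C$, and let $x,y$ be two coordinate systems on $A$. Then $V=V(A,x)$ and $\tilde V=V(A,y)$ coincide inside $\Omega^{ch}(A\otimes_R\mathbb C)$.

*Proof.* By (2.6), $\tilde\psi_{-1}\mathbf 1\in V$. The element $\tilde b^j_{-m}\mathbf 1$ is the coefficient of $z^m$ in $Y(y^j,z)\mathbf 1$. It is therefore an $A$-linear combination of nonconstant ordinary monomials in the $b$'s. By (2.1), its $\Pi$-divided powers lie in $V$.

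So all generators of $\tilde V$ in Lemma 2.2 lie in $V$, except possibly the $\tilde a_{-m}^{[k]}\mathbf 1$. The same holds with $x$ and $y$ exchanged.

*Step 1: the Grothendieck form.* Here $\Sigma=\mathcal P$ and $\Pi=\emptyset$. A *test monomial* is an operator
$$N=\prod\frac{(a^j_m)^{k_{jm}}}{k_{jm}!}\prod(b^j_m)^{l_{jm}}\prod\phi^j_m\prod\psi^j_m\qquad(m>0).$$
Its factors supercommute, and it preserves $V$. On an element of weight $i$, the test monomials that lower weight by $i$ extract, up to sign, exactly the coefficients of the basis monomials of $\Phi$. Hence an element $v$ of weight $i$ lies in $V$ if and only if $Nv\in\Omega_A$ for all such $N$.

Assume that $V$ and $\tilde V$ agree in weights $<i$, where $i>0$. Let $v=\tilde a_{-m}^{[k]}\mathbf 1$ with $mk=i$, and let $N$ lower weight by $i$.

Suppose first that $N=\pm N'c$, where $N'$ is a test monomial and $c$ is one of $b_l,\phi_l,\psi_l$ with $l>0$. Then $c$ is a mode of $x^j$, $dx^j$ or $\psi^j_{-1}\mathbf 1$, and all of these belong to $\tilde V$. So $cv$ lies in $\tilde V$ and has weight $<i$. By induction $cv\in V$, and thus $Nv\in\Omega_A$.

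Otherwise $N$ involves only $a$'s, so it commutes with $d$. Over $\mathbb C$ we have $v=dw$, where $w=\tilde a_{-m}^{k-1}\tilde\psi_{-m}\mathbf 1/k!$. The element $Nw$ has weight $0$ and fermion number $-1$, so it vanishes. Therefore
$$N\,\tilde a_{-m}^{[k]}\mathbf 1=d(Nw)=0.\tag{3.1}$$

Thus $v\in V$. Lemma 2.2 gives $\tilde V_i\subset V_i$, and equality follows by symmetry.

*Step 2: the general case.* By (2.3) and (2.6), each mode of $\tilde a$ raises the degree in the $a$'s by at most one. Step 1 therefore gives
$$\frac{\tilde a_{-m}^k\mathbf 1}{k!}=\sum_{|\alpha|\le k}\frac{a^\alpha}{\alpha!}\,w_\alpha ,$$
where the $w_\alpha$ are ordinary polynomials in $b,\phi,\psi$ with coefficients in $\Omega_A$. Multiplying by $k!_{\Sigma^c}$ gives
$$\tilde a_{-m}^{[k]}\mathbf 1=\sum_{|\alpha|\le k}\frac{k!_{\Sigma^c}}{\alpha!_{\Sigma^c}}\,a^{[\alpha]}w_\alpha .$$
The coefficients are integers, so this lies in $V$. Apply Lemma 2.2 and symmetry. ∎

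**Proof of Theorem A.** Let $J=\det(\partial y/\partial x)$. Over $\mathbb C$, formulas (2.3) and (2.6) express the transition map as a finite sum
$$\tau(M\otimes f\,dy^I)=\sum_{M',I',\alpha}M'\otimes P_{M,I,M',I',\alpha}\,(\partial_x^{(\alpha)}f)\,dx^{I'}.\tag{3.2}$$
Each $P$ is a polynomial over $\mathbb Q$ in $J^{-1}$ and the $\partial_x^{(\gamma)}y^j$ with $\gamma\ne0$. It does not depend on the chart.

These polynomials have integer coefficients. To see this, take $y^j=\sum_{0<|\gamma|\le D}c^j_\gamma x^\gamma$, with $D$ large and the $c^j_\gamma$ algebraically independent. Take $R=\mathbb Z[c^j_\gamma][J(0)^{-1}]$, $A=R[x][J^{-1}]$ and $f=x^\alpha$. Apply Proposition 3.1 and set $x=0$.

Hence (3.2) defines $\tau$ over every ring. By Lemma 2.1, these maps are vertex algebra homomorphisms, satisfy the cocycle condition, and commute with the gradings, $d$ and $E(t)$. They are the identity when $x=y$. So they glue the sheaves $V(A,x)$. The remaining assertions are clear from the formulas. ∎

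## 4. Invariant forms over a ring

The next lemma is due to Li [Li] over $\mathbb C$, building on [FHL]. See [LM] for positive characteristic. We give a proof valid for superalgebras over any ring.

For $u,v$ of weight $i$, define the element of weight zero
$$\mu(u,v)=(-1)^i\sum_{k=0}^i(L^{(k)}u)_{(2i-k-1)}v .\tag{4.1}$$
It is the constant term of $Y^\dagger(u,z)v$.

**Lemma 4.1.** Let $H=\bigoplus_{i\ge0}H_i$ be a graded vertex superalgebra over $R$, with even operators $L^{(k)}$ of weight $-k$. Assume $E(0)=1$, $E(s)E(t)=E(s+t)$, $E(t)\mathbf 1=\mathbf 1$ and (2.5). Let $\lambda:H\to R$ be linear, vanish in positive weights, and satisfy $\lambda L^{(k)}=0$ for $k>0$.

Then there is a unique invariant form with $\langle\mathbf 1,v\rangle=\lambda(v)$. It is supersymmetric, and it equals $\lambda(\mu(u,v))$ on $H_i\times H_i$.

*Proof.* Any invariant form satisfies
$$\langle u,v\rangle=\langle u_{(-1)}\mathbf 1,v\rangle=\langle\mathbf 1,\mu(u,v)\rangle\qquad(u,v\in H_i).\tag{4.2}$$
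This proves uniqueness. For existence, define $\langle u,v\rangle$ to be the constant term of $\lambda(Y^\dagger(u,z)v)$. Different weights are then orthogonal.

By locality and the grading, $\lambda(Y(u_1,z_1)\cdots Y(u_s,z_s)\mathbf 1)$ is the expansion of an element
$$K(u_j,z_j)\in R[z_j,(z_j-z_l)^{-1}].$$
It is supersymmetric in the pairs $(u_j,z_j)$ and homogeneous of degree $-\sum\operatorname{wt}u_j$. It is translation invariant, because $\lambda$ kills positive weights. Since $\lambda E(t)=\lambda$, formula (2.5) gives
$$K(u_j,z_j)=K\Big(E(t(1-tz_j))(1-tz_j)^{-2L_0}u_j,\ \frac{z_j}{1-tz_j}\Big).$$
This holds as a series in $t$. Hence it holds in $R[t,z_j,(z_j-z_l)^{-1},(1-tz_j)^{-1}]$, which embeds in the ring of such series.

Set $t=1$ and $z_j=1-y_j$. Translation invariance and homogeneity turn the identity into
$$K(u_j,y_j)=K(S(y_j)u_j,y_j^{-1}).$$
Also $S(z^{-1})S(z)=E(z^{-1})E(-z^{-1})=1$. Therefore
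$$K(S(z)u,z^{-1};\,c,y;\,v,w)=K(u,z;\,S(y)c,y^{-1};\,S(w)v,w^{-1}).$$

Expand both sides in $R[y^{\pm1}][[z,w]][z^{-1},w^{-1}]$. The left side is regular at $w=0$, and the right side is regular at $z=0$. Taking the coefficient of $z^0w^0$ gives
$$\langle u,Y(c,y)v\rangle=(-1)^{|u||c|+|u||v|+|c||v|}\langle v,Y^\dagger(c,y)u\rangle .$$
For $c=\mathbf 1$ this is supersymmetry. Combining supersymmetry with the general case gives invariance. ∎

## 5. The filtration and the trace

For a basis monomial $M$, let $\delta(M)$ be its degree in the $b$'s minus its degree in the $a$'s. Let $F^sV$ be spanned by the $M\otimes\xi$ with $\delta(M)\ge s$. In weight $i$ we have $F^{-i}=V_i$ and $F^{i+1}=0$.

For $m\ne0$, the operator $b_m$ has $\delta$-degree $1$ and $a_m$ has $\delta$-degree $-1$. All other modes have degree $0$. So (2.3) and (2.4) give
$$F^s{}_{(l)}F^{s'}\subset F^{s+s'},\qquad L^{(k)}F^s\subset F^s .$$
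On the associated graded, $a_0$ drops out of these formulas and $Y(f,z)$ becomes multiplication by $f$. Hence
$$\operatorname{gr}V(A,x)=A\otimes_{\mathbb Z}W,\tag{5.1}$$
with $A$-linear operations. Here $W=\Phi\otimes\Lambda[dx]$ is the subalgebra of $V(\mathbb Z[x],x)$ of elements with constant coefficients.

The filtration does not depend on the coordinates. By Lemma 2.1 it suffices to check this over $\mathbb C$. There it follows from $\tilde b_{-m}\mathbf 1\in F^1$, $\tilde a_{-1}\mathbf 1\in F^{-1}$, and $\tilde\psi_{-1}\mathbf 1,\,dy\in F^0$. The transition maps commute with $f_{(-1)}$, so they are $A$-linear on (5.1). Thus each $\operatorname{gr}^s\mathcal V_i^r$ is a vector bundle.

From now until §7, $X$ is proper, and $\omega=\Omega^n_{X/R}$. We use these standard properties of the trace $\operatorname{tr}:H^n(X,\omega)\to R$ [H, Co].

- **(S1)** For a vector bundle $\mathcal E$, the complex $R\Gamma(\mathcal E)$ is perfect and has no cohomology above degree $n$. The trace pairs it perfectly with $R\Gamma(\mathcal E^\vee\otimes\omega)$ into $R[-n]$.
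- **(S2)** The trace commutes with base change.
- **(S3)** If coordinates $x$ cut out a section $\sigma$, the local cohomology class $[f\,dx^1\cdots dx^n/x^1\cdots x^n]$ has trace $\pm\sigma^*f$. The sign depends only on $n$.

The Čech complex of a finite cover by affine charts computes $R\Gamma(\mathcal V_i^r)$. Its terms are flat and commute with base change. The filtration shows that it is perfect and has no cohomology above degree $n$.

**Lemma 5.1.** The trace vanishes on the images in $H^n(X,\omega)$ of the maps induced by $d:\Omega^{n-1}\to\omega$ and by $L^{(k)}:\mathcal V^n_k\to\omega$, for $k>0$.

*Proof.* Denote either map by $P:\mathcal E\to\omega$. In a chart, every value of $P$ has the form
$$\sum_{\alpha\neq0}\partial^{(\alpha)}(f_\alpha)\,dx^1\cdots dx^n.\tag{5.2}$$
This is clear for $d$. For $L^{(k)}$, formula (2.4) shows that monomials of weight $k$ involving $b$ or $\phi$ are killed. A remaining term of fermion number $n$ consists of $a$'s and a top form. Formula (2.4) then replaces every $a_{-m}$ by $a_0$, which gives (5.2).

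Top cohomology commutes with base change, so we may assume that $R$ is Noetherian. A nonzero element of such a ring stays nonzero in some Artinian local $R$-algebra with algebraically closed residue field. So we may assume that $R$ is of this kind.

We claim that $H^n(X,\mathcal E)$ is generated by the local cohomology groups $H^n_\zeta(\mathcal E)$ at closed points $\zeta$. These functors are right exact. Filtering by $F$ and by powers of the maximal ideal therefore reduces the claim to a vector bundle on the closed fibre. There it follows from (S1) and (S3): a section of the Serre dual bundle that annihilates all these classes vanishes at every closed point.

Lift $\zeta$ to a section, cut out by coordinates $x$ in a chart $A$. Classes in $H^n_\zeta(\mathcal E)$ are represented by sections of $\mathcal E$ over $A[1/x^1\cdots x^n]$.

Base change to $R[t_1,\dots,t_n]/(t_1^D,\dots,t_n^D)$ for any $D$, and apply (S3) to the section $x=t$. Since $1/(x-t)=\sum_k t^k/x^{k+1}$, all higher-order monomial poles have trace zero. So the trace on $H^n_\zeta(\omega)$ is, up to sign, the coefficient of $1/x^1\cdots x^n$ in the Laurent expansion. This coefficient vanishes on (5.2), because $\binom{k-1}{k}=0$ for $k>0$. ∎

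## 6. Proof of Theorem B

**Part (1).** The vertex algebra axioms and (2.5) are multilinear identities between maps of sheaves. They pass to $H$ by the cup product, with the Koszul sign rule.

Let $\lambda$ be the trace on $H^n(X,\mathcal V_0^n)$ and zero on all other components. By Lemma 5.1, Lemma 4.1 applies. It gives the unique invariant form and its supersymmetry. In weight zero, $\mu$ is the wedge product, so the form is the Poincaré pairing there.

Formula (4.1) defines a sheaf map $\mu:\mathcal V_i^r\otimes_R\mathcal V_i^{n-r}\to\omega$. Cup product followed by the trace gives (1.1). All these constructions commute with base change.

**Part (2).** Since $F^1\mathcal V_0=0$, we have $\mu(F^s,F^{s'})=0$ whenever $s+s'>0$. By (5.1), $\mu$ induces $\mathcal O_X$-bilinear maps
$$\operatorname{gr}^s\mathcal V^r_i\times\operatorname{gr}^{-s}\mathcal V_i^{n-r}\longrightarrow\omega,\tag{6.1}$$
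which are locally obtained from $W$ by extending scalars.

To compute them, let $\lambda_W$ be the coefficient of $dx^1\cdots dx^n$ on $W_0$, extended by zero. By (5.2), $\lambda_WL^{(k)}=0$ for $k>0$. So $\lambda_W\mu$ is an invariant form on $W$, by Lemma 4.1.

The vectors $a_{-1}\mathbf 1$, $b_{-1}\mathbf 1$, $\psi_{-1}\mathbf 1$ and $dx$ are killed by $L_1$. Invariance on $W\otimes\mathbb Q$ therefore says that, for $m\neq0$, the adjoints of $a_m,b_m,\psi_m,\phi_m$ are $-a_{-m},b_{-m},-\psi_{-m},\phi_{-m}$.

Let $M^*$ be the basis monomial obtained from $M$ by exchanging the exponents of $a$ and $b$, and those of $\phi$ and $\psi$. Moving $M$ across the form shows that $M\otimes dx^I$ is orthogonal to every basis vector except $M^*\otimes dx^{I^c}$. By (2.2),
$$\langle M\otimes dx^I,\,M^*\otimes dx^{I^c}\rangle=\pm\prod_{j,m}(k_{jm})!_\Delta\,(l_{jm})!_\Delta ,$$
where $k_{jm},l_{jm}$ are the exponents of the even variables in $M$. Their sum is at most $i$, so this product divides $i!_\Delta$. Hence (6.1) is perfect when $i!_\Delta$ is invertible.

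Write $\check C$ for Čech complexes. Choose an injective resolution $\mathcal I$ of $R[-n]$ and represent the trace by a chain map $\check C(\omega)\to\mathcal I$. The resulting map
$$\check C(\mathcal V_i^r)\longrightarrow\operatorname{Hom}_R(\check C(\mathcal V_i^{n-r}),\mathcal I)$$
takes $\check C(F^s)$ into the annihilator of $\check C(F^{1-s})$. On graded pieces it is Serre duality for (6.1), hence a quasi-isomorphism by (S1). The filtration is finite, so (1.1) is perfect.

Since $d$ is a derivation commuting with the $L^{(k)}$, the map $\mu:\mathcal V_i^\bullet\otimes\mathcal V_i^\bullet\to\Omega^\bullet$ is a chain map. By Lemma 5.1, the trace descends to
$$\mathbb H^{2n}(X,\Omega^\bullet)=\operatorname{coker}\big(H^n(X,\Omega^{n-1})\to H^n(X,\omega)\big).$$
This is the top cohomology, so we obtain a pairing into $R[-2n]$. Filter by fermion number, which is bounded in each weight. The graded pairings are (1.1), so the same argument proves that this pairing is perfect.

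**Part (3).** Let $\vartheta=\sum\vartheta_j\,dx^j$ be a nonzero global $1$-form. In each chart put
$$u=\Big(\sum_j\vartheta_jb^j_{-1}\Big)^{[i]}=\sum_{|\alpha|=i}\frac{i!_{\Pi^c}}{\alpha!_{\Pi^c}}\,b_{-1}^{[\alpha]}\otimes\vartheta^\alpha .$$
The $b^j_{-1}$ transform like the $dx^j$, so these expressions glue to a section of $F^i\mathcal V^0_i$. The coefficient of $(b^j_{-1})^{[i]}$ is $\vartheta_j^i$, and $X$ is reduced, so $u\ne0$.

The sheaf map $\mu(u,\cdot)$ factors through $\operatorname{gr}^{-i}\mathcal V_i$. This is locally spanned by the $a_{-1}^{[\alpha]}\otimes\xi$ with $|\alpha|=i$. By (2.2) and (2.3),
$$\mu\big(u,\,a_{-1}^{[\alpha]}\otimes\xi\big)=\pm\, i!_\Delta\,\frac{i!_\Sigma}{\alpha!_\Sigma}\,\vartheta^\alpha\xi=0 .$$
By (4.2), $u$ lies in the radical of every invariant form. ∎

## 7. Proof of Theorem C

Here $\Sigma=\mathcal P$, so $a^{[k]}$ is the usual divided power and $b^{[k]}=b^k$. We identify $X$ and $X'$ as topological spaces by the relative Frobenius. We use the classical inverse Cartier isomorphism $\Omega_{A'}\cong H^*(\Omega_A)$, which is independent of coordinates [Ka, Theorem 7.2].

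**Construction in a chart.** The complex $V(A,x)$ is the tensor product of $\Omega_A$ and two complexes for each $j$ and each $m\geq1$:

- the complex with basis $b^k\phi^e$, where $e\in\{0,1\}$, and $d(b^k)=kb^{k-1}\phi$;
- the complex with basis $a^{[k]}\psi^e$, and $d(a^{[k]}\psi)=(k+1)a^{[k+1]}$.

In both, the summands with $p\nmid k+e$ are contractible, and $d$ vanishes on the rest. This proves the vanishing assertion.

Let $C_x^{-1}:V(A',x')\to H^*(V(A,x))$ be the tensor product of the classical isomorphism with the maps
$$b^k\phi^e\mapsto b^{pk+(p-1)e}\phi^e,\qquad a^{[k]}\psi^e\mapsto a^{[pk+(p-1)e]}\psi^e .$$
It is an isomorphism that multiplies weights by $p$. Under it, for all $l\in\mathbb Z$,
$$b_l,\ \ \phi_l,\ \ a_l^{[k]},\ \ \psi_l\qquad\text{correspond to}\qquad b_l^p,\ \ b_l^{p-1}\phi_l,\ \ a_l^{[pk]},\ \ a_l^{[p-1]}\psi_l .\tag{7.1}$$
For $l\ne0$ this follows on the displayed bases from Lucas's congruences
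$$\binom{ps+(p-1)e}{pk}\equiv\binom sk,\qquad\binom{ps+p-1}{p-1}\equiv1\pmod p .$$
For $l=0$, use that $\partial^{(s)}(f^p)$ equals $(\partial^{(s/p)}f)^p$ if $p\mid s$ and is zero otherwise.

**Compatibility with fields.** Since $(z-w)^p=z^p-w^p$, the fields $Y(u,z^p)$ define a vertex algebra structure on $V(A',x')$. It therefore suffices to check the formula in Theorem C for generators $u$. By Lemma 2.2 we may take functions, $dx$, $\psi_{-1}\mathbf 1$ and $a_{-m}^{[k]}\mathbf 1$. The $b$-generators are generated by functions, because $\Pi=\emptyset$.

For functions, (2.3) gives
$$Y(f^p,z)=\sum_\alpha(\partial^{(\alpha)}f)^p\Big(\sum_{l\ne0}b_l^pz^{-pl}\Big)^\alpha,$$
which is the required formula by (7.1).

For each $j$ and $l\ne0$, grade $V(A,x)$ by giving $b^j_l,\phi^j_l$ degree $1$ and $a^j_{-l},\psi^j_{-l}$ degree $-1$. These gradings commute with $d$, and the cohomology lies in degrees divisible by $p$. Terms of a field that have any other degree therefore act by zero on cohomology.

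It follows that the fields $b(z)^{p-1}\phi(z)$ and $a(z)^{[p-1]}\psi(z)$ act as
$$\sum_l b_l^{p-1}\phi_l\,z^{-pl}\qquad\text{and}\qquad\sum_l a_l^{[p-1]}\psi_l\,z^{-p(l+1)} .$$
Likewise, in $(\partial_z^{(m-1)}a(z))^{[pk]}$ only products of the $a_l^{[pk_l]}$ survive. Their integer coefficients are handled by the congruence $c^p\equiv c$. Now (7.1) gives the formula for the remaining generators.

**Independence of coordinates.** For two coordinate systems put $\rho=C_x\circ C_y^{-1}$, where $C_x$ is the inverse of $C_x^{-1}$. This is a vertex algebra automorphism of $\mathcal V_{X'}(A')$. It preserves both gradings and is the identity in weight zero.

An element of weight $1$ and fermion number $-1$ is determined by its images under the modes $\phi_1^j$. So $\rho$ also fixes all such elements.

Assume that $\rho$ is the identity in weights $<i$. By Lemma 2.2 it suffices to show that $\rho$ fixes each $v=\tilde a_{-m}^{[k]}\mathbf 1$ of weight $i$. The operators $b_l,\phi_l,\psi_l$ with $l>0$ are modes of fixed elements, so they commute with $\rho$. By induction they kill $\rho v-v$.

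It remains to consider a test monomial $N$ that involves only $a$'s and lowers weight by $i$. Identity (3.1) holds over every ring, by Lemma 2.1. On $X'$ it gives $Nv=0$. Let $N_p$ be obtained from $N$ by multiplying all exponents by $p$. By (7.1), and by (3.1) on $X$,
$$N\rho v=C_x\big(N_p\,\tilde a_{-m}^{[pk]}\mathbf 1\big)=0 .$$
All test monomials that lower weight by $i$ therefore kill $\rho v-v$, so $\rho v=v$. Hence $\rho$ is the identity, and the maps $C_x^{-1}$ glue. ∎
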